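\documentclass[10pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\hs}{\hat\sigma}
\newcommand{\bl}{\bar\lambda}
\newcommand{\by}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal Liquidation by a Deadline under Stochastic Liquidity}
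\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the problem of selling an asset position by a fixed deadline when price impact is transient, non-linear and subject to its own noise. This is a degenerate and non-concave singular control problem in time, impact and inventory. Becherer, Bilarev and Frentrup solved its stationary version. For every impact function admitted there, and for every horizon, we prove that exactly one strategy is optimal. It is the strong solution of an oblique reflection problem at a continuous free surface. For log-concave impact functions, the resilience, the volatilities and the price trend may in addition switch at random. The surface is the limit of an explicit recursion and is known in closed form at the deadline. In the stationary setting it tends to the known boundary as the horizon grows. The proof rests on a hidden concavity of the value function, which is propagated by Efron's monotonicity theorem.

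\medskip\noindent
\textbf{MSC2020 subject classification}: 93E20, 91G80, 35R35, 60G40, 60H30
\end{abstract}

\section{Introduction}

A large trader who has to sell a position by a given date depresses the price with each sale, and must decide how long to let the market recover. If the recovery is deterministic, her problem is well understood, both for block-shaped limit order books \cite{OW13} and for general shapes \cite{AFS10,PSS11}; see \cite{BBF18b,Fre19} for multiplicative impact. If liquidity fluctuates, she should respond to it, and a schedule has to be replaced by a feedback rule.

Becherer, Bilarev and Frentrup \cite{BBF18a} found such a rule for a general shape of the book and a volume effect of Ornstein--Uhlenbeck type. The optimal sales are the local time of a diffusion reflected at an explicit curve. Their solution requires that there is no deadline, and it needs a negative drift of the discounted price to make the trader sell. They regard the infinite horizon as a tractable approximation of a long one. In \cite{BBF19} they treat a bound on the \emph{expected} duration of trading. A fixed deadline adds time as a third state variable, and the eigenfunction calculus of \cite{BBF18a} is no longer available.

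For finite horizons, optimal strategies under stochastic depth or resilience have been constructed for linear impact, where costs are quadratic; see \cite{GH17,FSU19,AKU21,NV26}. Even there, a single threshold between waiting and trading is not automatic, as examples in \cite{FSU19} show. For non-linear impact, the closest work is by Chevalier, Hafsi, Ly Vath and Pulido \cite{CHLP25}. In an additive model with a jump-diffusion volume effect and switching book shapes, they characterize the value function as a viscosity solution, show that the free boundary is connected, and compute it numerically. Neither their model nor ours contains the other. We know of no earlier construction of the optimal strategy for a deadline, a stochastic volume effect and a non-linear transient impact.

Our main result, Theorem~\ref{thm:main}, provides this construction in the model of \cite{BBF18a}, under two of the six conditions imposed there. The drift of the price is arbitrary, so undiscounted martingale prices are included. For log-concave impact functions, the resilience, drift and volatilities may depend on a Markov chain. The optimal strategy is unique and reflects the state at a continuous surface. For exponential impact it is again of local time type (Theorem~\ref{thm:exp}). Theorem~\ref{thm:long} justifies the stationary boundary as an approximation for long horizons.

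The general theory of reflected optimal controls, as in \cite{SS91,DF23}, uses convexity, and our objective is not concave in the strategy. The classical link to optimal stopping \cite{KS84} does not close either. As in \cite{FFS20}, the stopping problem contains another derivative of the unknown value function. We overcome both difficulties with a cone of functions that is invariant under dynamic programming. Its members are concave after a non-linear change of the impact variable, and their marginal value of inventory is monotone in two directions. Each of these properties is used to propagate the other, and the decisive step is a form of Efron's theorem on log-concave densities \cite{Efr65}. As in \cite{FSU19}, we work in discrete time first and then pass to the limit.

Section~\ref{sec:model} poses the problem and Section~\ref{sec:main} states the results. The cone is found in Section~\ref{sec:cone}. Section~\ref{sec:limit} constructs a solution of the variational inequality, Section~\ref{sec:boundary} studies its free boundary, and Section~\ref{sec:verify} verifies optimality.

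\section{The model and the liquidation problem}\label{sec:model}

Let $(\Omega,\cF,(\cF_t),\PP)$ satisfy the usual conditions. It carries $(\cF_t)$-Brownian motions $W,B$ with $[W,B]_t=\rho t$, and an $(\cF_t)$-Markov chain $\xi$ that is independent of them. The chain has a finite state space $I$ and rate matrix $(q_{ij})$. To each regime $i\in I$ belong constants $\beta_i,\hs_i>0$, $\sigma_i\ge0$ and $\mu_i\in\RR$. The market of \cite{BBF18a} is the case of a single regime.

The trader has to sell $\theta\ge0$ shares by time $T<\infty$. A \emph{strategy} is an adapted, c\`adl\`ag, non-decreasing process $A$ with $A_{0-}=0$ and $A_T=\theta$. Her inventory is $\Theta:=\theta-A$. The fundamental price $\bar S>0$ and the volume effect $Y$ follow
\[
 \dd\bar S_t=\bar S_t(\mu_{\xi_t}\dd t+\sigma_{\xi_t}\dd W_t),\qquad
 \dd Y_t=-\beta_{\xi_t}Y_t\dd t+\hs_{\xi_t}\dd B_t-\dd A_t,\quad Y_{0-}=y.
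\]
The market price is $f(Y_t)\bar S_t$, where the impact function $f$ encodes the shape of the order book. A block trade walks through the book, so we write
\[
 \int\varphi_t(Y_t)\circ\mathrm dA_t:=\int_0^T\varphi_t(Y_t)\dd A^c_t+\sum_{0\le t\le T}\int_0^{\Delta A_t}\varphi_t(Y_{t-}-x)\dd x .
\]
For a discount rate $\gamma\in\RR$, the aim is to maximize the expectation of $\int e^{-\gamma t}\bar S_tf(Y_t)\circ\mathrm dA_t$. Put
\[
 \delta_i:=\gamma-\mu_i,\qquad b_i(y):=\sigma_i\rho\hs_i-\beta_iy,\qquad F(y):=\int_0^yf(x)\dd x,\qquad D_t:=e^{-\int_0^t\delta_{\xi_s}\dd s}.
\]
The following conditions are in force throughout.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[label=\textbf{A\arabic*.},ref=A\arabic*]
\item\label{A1} $f\in C^2(\RR)$ is positive, and $\lambda:=f'/f$ satisfies $0<\lambda\le\bl$ for a constant $\bl$.
\item\label{A2} For each $i$, the function $k_i:=\frac12\hs_i^2f''/f+b_i\lambda-\beta_i-\delta_i$ is non-increasing.
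\item\label{A3} There is only one regime, or $\lambda$ is non-increasing.
\end{enumerate}
\end{assumption}

For one regime, \ref{A1} and \ref{A2} are conditions C4 and C5 of \cite[Assumption~2.2]{BBF18a}, without strictness in C5. The function $f(y)=e^{\lambda y}$ with $\lambda>0$ satisfies Assumption~\ref{ass} for any number of regimes and all parameters.

Let $\QQ$ have density $\mathcal E(\int\sigma_\xi\dd W)_T$. Under $\QQ$ the chain keeps its rates, $\tilde B:=B-\int\rho\sigma_\xi\dd t$ is a Brownian motion, and $Y$ has drift $b_\xi(Y)$. By \cite[Thm.~VI.57]{DM82}, the expected proceeds equal $\bar S_0J(A)$ with
\[
 J(A):=\EE^\QQ\int D_tf(Y_t)\circ\mathrm dA_t .
\]
From now on $\EE$ stands for $\EE^\QQ$.

Instead of the inventory we use the state variable $Z:=Y-\Theta$. This is the volume effect that would remain if everything were sold at once. It is continuous, and a sale lowers $Y$ without moving $Z$. With $s(\ell):=\inf\{t\ge0:\Theta_t<\ell\}$, a change of variables gives
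\begin{equation}\label{eq:levels}
 \int\varphi_t(Y_t)\circ\mathrm dA_t=\int_0^\theta\varphi_{s(\ell)}\bigl(Z_{s(\ell)}+\ell\bigr)\dd\ell .
\end{equation}
The state space is $\cD:=\{(y,z):z\le y\}$, and we always write $\theta=y-z$. The \emph{value function} $v(t,y,z,i)$ is the supremum of $J$ for the horizon $T-t$ and the initial state $(y,z,i)$.

\section{The optimal strategy and the plan of its derivation}\label{sec:main}

While the trader waits, $(Y,Z)$ moves in the direction $(1,1)$. With $\partial:=\partial_y+\partial_z$, the discounted generator is
\[
 \cL\varphi(\cdot,i):=\tfrac12\hs_i^2\partial^2\varphi+b_i(y)\partial\varphi-\delta_i\varphi+\sum_jq_{ij}\varphi(\cdot,j).
\]
Dynamic programming suggests the variational inequality
\begin{equation}\label{eq:HJB}
 \max\{v_t+\cL v,\ f(y)-v_y\}=0,\qquad v(T,y,z,i)=F(y)-F(z),\qquad v(t,z,z,i)=0 .
\end{equation}
We will obtain its solution from the problem in which trades occur only at multiples of a step $h>0$. Let $X$ solve $\dd X=b_\xi(X)\dd t+\hs_\xi\dd\tilde B$ with $(X_0,\xi_0)=(y,i)$, and put
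\[
 P_h\varphi(y,z,i):=\EE\bigl[D_h\varphi(X_h,X_h-\theta,\xi_h)\bigr].
\]
Starting from $V_0:=F(y)-F(z)$, define
\begin{equation}\label{eq:scheme}
\begin{split}
 V_{n+1}(y,z,i)&:=\max_{z\le y'\le y}\bigl\{F(y)-F(y')+P_hV_n(y',z,i)\bigr\},\\
 \Gamma_{n+1}(z,i)&:=\inf\{y\ge z:\partial_yP_hV_n(y,z,i)\le f(y)\}.
\end{split}
\end{equation}
Here $\inf\emptyset=\infty$. Continuity and convergence of boundaries refer to the topology of $(-\infty,\infty]$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass} there is a continuous function $\Gamma:[0,T]\times\RR\times I\to(-\infty,\infty]$ with $\Gamma(t,z,i)\ge z$ and the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every initial state, the reflection problem
\begin{equation}\label{eq:reflect}
\begin{split}
 \Theta_t&=\theta\wedge\inf_{0\le s\le t}\bigl(\Gamma(s,Z_s,\xi_s)-Z_s\bigr),\\
 \dd Z_t&=-\beta_{\xi_t}(Z_t+\Theta_t)\dd t+\hs_{\xi_t}\dd B_t,\qquad Z_0=y-\theta,
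\end{split}
\end{equation}
has a pathwise unique, adapted solution on $[0,T)$. The strategy given by $A^*:=\theta-\Theta$ on $[0,T)$ and $A^*_T:=\theta$ is optimal, and it is the only optimal strategy. It can jump only at $0$, at $T$ and at changes of regime.
\item $\Gamma$ is non-decreasing in $z$. For each $K>0$, the function $\Gamma\wedge K$ is Lipschitz in $z\in[-K,K]$, uniformly in $t$. At the deadline,
\begin{equation}\label{eq:terminal}
 \Gamma(T,z,i)=\inf\{y\ge z:f(y)k_i(y)+\beta_if(z)\le0\}.
\end{equation}
\item The value function is locally Lipschitz, and it is concave in $\theta$ for fixed $y$. The derivatives $v_y,v_z$ exist and are continuous. On $\{t<T\}$ they are locally Lipschitz in $(y,z)$, the function $\partial(v_y-f)$ is continuous, and $v_y=f$ holds exactly when $y\ge\Gamma(t,z,i)$. Equation \eqref{eq:HJB} holds almost everywhere.
\item If $h\to0$ and $nh\to T-t>0$, then $V_n\to v(t,\cdot)$ and $\Gamma_n\to\Gamma(t,\cdot)$ locally uniformly.
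\end{enumerate}
\end{theorem}

Thus the trader sells as little as is needed to keep $Y_t\le\Gamma(t,Z_t,\xi_t)$, and at $T$ she sells what is left. For exponential impact, the rule can be written in the coordinates of \cite{BBF18a}.

\begin{theorem}\label{thm:exp}
Let $f(y)=e^{\lambda y}$ and $\bar\beta:=\max_i\beta_i$. Then there is a continuous $\by:[0,T)\times[0,\infty)\times I\to\RR$ such that $y\ge\Gamma(t,y-\theta,i)$ if and only if $y\ge\by(t,\theta,i)$. It is non-increasing and $e^{\bar\beta(T-t)}$-Lipschitz in $\theta$. As long as $\Theta_t>0$, the optimal state satisfies $Y_t\le\by(t,\Theta_t,\xi_t)$. The continuous part of $A^*$ is carried by the set of times with equality, and this set is a.s.\ Lebesgue-null.
\end{theorem}

\begin{theorem}\label{thm:long}
Consider the one-regime market of \cite{BBF18a} under Assumption~2.2 of that paper. Let $\by_\infty$ be the stationary boundary of \cite[Thm.~3.1]{BBF18a}, and put $\Gamma_\infty(z):=\min\{y\ge z:y\ge\by_\infty(y-z)\}$. Then $\Gamma(0,\cdot)\to\Gamma_\infty$ locally uniformly as $T\to\infty$.
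\end{theorem}

To explain the proof, let $w:=v_y-f$ be the marginal loss from selling now, and let $p:=-v_z$ be the marginal value of inventory. Differentiating \eqref{eq:HJB} in $y$ suggests that $w$ is the value of a stopping problem with running reward $fk+\beta p$. This reward is not known in advance. We will show that $p$ decreases in $y$ and increases along $(1,1)$, and that $v-F$ is concave in $(\Psi(y),z)$ for a suitable convex $\Psi$. In discrete time these properties are proved together, in Theorem~\ref{thm:cone}. They give enough control of the reward to make the free boundary Lipschitz in $z$, so that \eqref{eq:reflect} is well posed. Optimality and uniqueness then follow from an exact formula for the loss of any strategy, Proposition~\ref{prop:loss}.

\section{Hidden concavity in discrete time}\label{sec:cone}

Call a function on $\cD$ \emph{moderate} if on each strip $\{0\le\theta\le\bar\theta\}$ it is bounded by some $Ce^{C|z|}$. Since $f''/f=\lambda'+\lambda^2$, condition \ref{A1} gives $\int_y^{y+1}k_i=O(1+|y|)$. By monotonicity, $k_i(y)=O(1+|y|)$. Hence
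\begin{equation}\label{eq:growth}
 |F|+f+f'+|f''|+|fk_i|\le C(1+|y|)e^{\bl|y|}.
\end{equation}

Fix $h>0$. Given the path of $\xi$, put $a:=\exp(-\int_0^h\beta_{\xi_s}\dd s)\in(0,1)$. Then $X_h-ay$ is conditionally a non-degenerate Gaussian variable whose law does not depend on $y$. Define $P^\beta_h$ like $P_h$, with $aD_h$ in place of $D_h$.

To any $C^1$ function $u$ on $\cD$ we associate $w:=u_y$ and $p:=-u_z$, with matching indices and accents. If these functions are moderate, then
\begin{equation}\label{eq:chain}
 \partial_yP_hu=P_h^\beta w+(P_h-P_h^\beta)p,\qquad-\partial_zP_hu=P_hp .
\end{equation}
For $u_n:=V_n-F(y)$, the recursion \eqref{eq:scheme} reads
\begin{equation}\label{eq:scheme-u}
 u_0=-F(z),\qquad\tilde u_{n+1}:=g_h+P_hu_n,\qquad u_{n+1}(y,z,i)=\max_{z\le y'\le y}\tilde u_{n+1}(y',z,i).
\end{equation}
Here $g_h:=P_hF-F$ depends only on $(y,i)$, and $g_h'=fk^h$ with $k^h:=P^\beta_hf/f-1$. Since $V_n$ vanishes on the diagonal, $u_n(z,z,i)=\tilde u_{n+1}(z,z,i)=-F(z)$.

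We will use an elementary \emph{gluing rule}. A function on an interval is non-increasing if it is so on a closed subset and on the closure of each component of the complement. The same holds for non-decreasing functions.

\subsection{Choosing the change of variables}

\begin{definition}
A positive $C^1$ function $\psi$ is a \emph{weight} if $\nu:=\psi'/\psi$ is locally Lipschitz with values in $[0,\bl]$ and if, for each $i$,
\[
 \cR_i[\nu]:=\tfrac12\hs_i^2(\nu'+\nu^2)+b_i\nu
\]
agrees a.e.\ with a non-increasing function. The weight is \emph{log-concave} if $\nu$ is non-increasing.
\end{definition}

By \ref{A1} and \ref{A2}, the impact function $f$ is a weight. It need not be log-concave.

\begin{lemma}\label{lem:FK}
For every weight $\psi$, the map $y\mapsto\EE[\psi(X_h)\mid\xi]/\psi(y)$ is non-increasing. In particular, $k^h(\cdot,i)$ is non-increasing.
\end{lemma}
\begin{proof}
Fix the path of $\xi$. It\^o's formula applies to $\log\psi$, whose derivative is locally Lipschitz. It gives
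\[
 \frac{\psi(X_h)}{\psi(y)}=\mathcal E\Bigl(\int\hs_\xi\nu(X)\dd\tilde B\Bigr)_h\exp\int_0^h\cR_{\xi_s}[\nu](X_s)\dd s .
\]
By Girsanov's theorem, the expectation equals $\EE\exp\int_0^h\cR_{\xi_s}[\nu](\hat X_s)\dd s$, where $\hat X$ starts at $y$ and has drift $b_\xi+\hs_\xi^2\nu$. This drift is locally Lipschitz with linear growth, so $\hat X$ increases pathwise in $y$.
\end{proof}

\begin{lemma}\label{lem:weight}
There is a log-concave weight $\psi$, depending on $h$, such that for each $i$ the function $g_h'(\cdot,i)/\psi$ is non-increasing and $\nu\le\lambda$ on $\{k^h(\cdot,i)<0\}$.
\end{lemma}
\begin{proof}
If $\lambda$ is non-increasing, take $\psi=f$. Otherwise there is one regime, and we drop $i$. Let $y_*:=\sup\{y:k^h(y)\ge0\}\in[-\infty,\infty]$. It suffices to find a log-concave weight with $\nu\ge\lambda$ to the left of $y_*$ and $\nu\le\lambda$ to the right. Indeed, $f/\psi$ is then non-increasing where $k^h\ge0$ and non-decreasing where $k^h<0$, so $k^hf/\psi$ is non-increasing. For $y_*=\infty$ take $\nu=\bl$, and for $y_*=-\infty$ take $\nu=0$. Let $y_*$ be finite. We compute $\cR[\nu]$ with right derivatives.

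For $y\ge y_*$ put $\nu(y):=\min_{[y_*,y]}\lambda$. On the closed set $\{\nu=\lambda\}$ we have $\nu'=\lambda'\wedge0$. At its points other than $y_*$ we have $\lambda'\le0$, and hence $\cR[\nu]=\cR[\lambda]$. If $(y_1,y_2)$ is a component of the complement, then $\nu$ is constant on $[y_1,y_2)$. There $\cR[\nu]$ is affine and decreasing, and at $y_2$ it can only jump down. Finally, either $\cR[\nu](y_*)=\cR[\lambda](y_*)$, or $y_*$ is the left end of such a component. By gluing, $\cR[\nu]$ is non-increasing on $[y_*,\infty)$. Note that $r_*:=\cR[\nu](y_*)\le\cR[\lambda](y_*)$.

To the left, solve the Riccati equation $\cR[\chi]=r_*$ with $\chi(y_*)=\lambda(y_*)$ on its maximal interval $(y_-,y_*]$. Then $\chi'(y_*)=\lambda'(y_*)\wedge0\le0$, and
\begin{align*}
 \tfrac12\hs^2(\chi-\lambda)'+\bigl(\tfrac12\hs^2(\chi+\lambda)+b\bigr)(\chi-\lambda)&=r_*-\cR[\lambda]\le0,\\
 \tfrac12\hs^2\chi''+(\hs^2\chi+b)\chi'&=\beta\chi .
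\end{align*}
With an integrating factor, the first line gives $\chi\ge\lambda>0$ on $(y_-,y_*]$. The second line then gives $\chi'<0$ on $(y_-,y_*)$. If $y_-$ is finite, then $\chi\to\infty$ there. Put $\nu:=\chi\wedge\bl$ on $(y_-,y_*]$ and $\nu:=\bl$ further left. Where $\nu=\bl$, the function $\cR[\nu]$ is affine and decreasing. At the point where $\nu$ leaves $\bl$, it jumps down to the constant $r_*$. So $\nu$ has all the required properties.
\end{proof}

The next lemma is a differential form of Efron's theorem \cite{Efr65}. Its proof by a covariance kernel follows the idea of \cite{SW18}.

\begin{lemma}\label{lem:efron}
Let $\psi$ be a log-concave weight, let $U$ be a non-degenerate Gaussian variable, and put $\bar\nu:=\EE\psi'(U)/\EE\psi(U)$. Let $\varphi\in C^1(\RR)$ and $e\ge0$ satisfy $\varphi'-\nu\varphi\le e$, where $\varphi,\varphi',e$ grow at most exponentially. Then
\[
 \EE[\varphi'(U)-e(U)]\le\bar\nu\,\EE\varphi(U).
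\]
\end{lemma}
\begin{proof}
Let $\pi$ be the density of $U$. Define $\kappa$ by the first of the identities
\[
 (\kappa\psi\pi)(x)=\int_{-\infty}^x(\nu-\bar\nu)\psi\pi,\qquad
 \bigl((1-\kappa)\psi\pi\bigr)(x)=\int_{-\infty}^x\Bigl(\frac{\pi'}{\pi}+\bar\nu\Bigr)\psi\pi .
\]
The second follows because the integrands add up to $(\psi\pi)'$. In both integrals the bracket is non-increasing and the integral over $\RR$ vanishes. Both are therefore non-negative, so $0\le\kappa\le1$. Integration by parts gives
\[
 \int(\nu-\bar\nu)\varphi\pi=\int\frac\varphi\psi(\kappa\psi\pi)'=-\int(\varphi'-\nu\varphi)\kappa\pi .
\]
Hence $\int(\varphi'-\bar\nu\varphi)\pi=\int(\varphi'-\nu\varphi)(1-\kappa)\pi\le\int e\pi$.
\end{proof}

\subsection{The invariant cone}

Fix $\psi$ from Lemma~\ref{lem:weight}, and let $\Psi$ be a primitive of $\psi$.

\begin{definition}
Let $\cK$ consist of those $u\in C^1(\cD)$ for which $u,w,p$ are moderate, $p\ge0$, and, in the sense of distributions on $\{z<y\}$,
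\begin{gather}
 0\le-p_y\le p_z\le\bl p,\label{eq:K1}\\
 \begin{pmatrix}u_{yy}-\nu(y)w&u_{yz}\\u_{yz}&u_{zz}\end{pmatrix}\quad\text{is negative semidefinite.}\label{eq:K2}
\end{gather}
Let $\cK_+:=\{u\in\cK:w\ge0\}$. A function on $\cD\times I$ belongs to one of these cones if each component does.
\end{definition}

Condition \eqref{eq:K1} says that $p$ is non-increasing in $y$, that $p$ is non-decreasing along $(1,1)$, and that $e^{-\bl z}p$ is non-increasing in $z$. By the chain rule and smoothing, \eqref{eq:K2} says that $u$ is a concave function of $(\Psi(y),z)$. In these coordinates $\cD$ is the epigraph of $\Psi$, which is convex because $\nu\ge0$. In particular, $w/\psi$ is non-increasing in $y$.

\begin{lemma}[Waiting]\label{lem:wait}
$P_h$ maps $\cK_+$ into $\cK_+$.
\end{lemma}
\begin{proof}
The conditions are linear inequalities that are stable under convergence in $C^1_{\rm loc}$. We may therefore condition on $\xi$ and consider $\bar u(y,z):=\EE u(X_h,X_h-\theta)$ for a single $u\in\cK_+$. Since $w\ge0$ and $\nu$ is non-increasing, $\cK_+$ contains the translates $u(y+\eps_1,z-\eps_2)$ with $\eps_1,\eps_2\ge0$. By averaging them, we may assume that $u$ is smooth with moderate derivatives.

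Under the expectation, all functions are evaluated at $(X_h,X_h-\theta)$. We have
\[
 \bar p=\EE p,\quad\bar w=\EE[aw+(1-a)p],\quad\bar p_z=\EE p_z,\quad-\bar p_y=\EE[-ap_y+(1-a)p_z].
\]
This gives $\bar p,\bar w\ge0$ and \eqref{eq:K1}. It also gives $\bar u_{zz}\le0$, so it remains to test \eqref{eq:K2} in the directions $(1,\bar\alpha)$.

The affine map $(y,z)\mapsto(X_h,X_h-\theta)$ sends such a direction to $a\cdot(1,\alpha)$, where $\alpha=(a-1+\bar\alpha)/a$. Since $w_z=-p_y$,
\[
 (\partial_y+\alpha\partial_z)^2u=\partial w-e,\qquad e:=\alpha^2p_z+(2\alpha-1)p_y .
\]
By \eqref{eq:K1} we have $e\ge(\alpha-1)^2(-p_y)\ge0$. By \eqref{eq:K2} we have $\partial w-\nu w\le e$. So Lemma~\ref{lem:efron} applies to $\varphi(x)=w(x,x-\theta)$ and $U=X_h$, and it yields
\[
 (\partial_y+\bar\alpha\partial_z)^2\bar u=a^2\EE[\partial w-e]\le(a\bar\nu)(a\EE w).
\]
Lemma~\ref{lem:FK} gives $0\le a\bar\nu=\partial_y\log\EE\psi(X_h)\le\nu(y)$. Also $0\le a\EE w\le\bar w$. Hence the right-hand side is at most $\nu(y)\bar w$.
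\end{proof}

\begin{lemma}[Selling]\label{lem:sell}
Let $\tilde u\in\cK$ satisfy $\tilde u(z,z)=-F(z)$. Then $u(y,z):=\max_{z\le y'\le y}\tilde u(y',z)$ belongs to $\cK_+$, and $w=\tilde w^+$.
\end{lemma}
\begin{proof}
Put $\Gamma(z):=\inf\{y\ge z:\tilde w(y,z)\le0\}$. As $\tilde w/\psi$ is non-increasing in $y$, the maximum is attained at $y\wedge\Gamma(z)$. As $\tilde w_z=-\tilde p_y\ge0$, the function $\Gamma$ is non-decreasing. The constraint $\Psi(z)\le\Psi(y')\le\Psi(y)$ is convex in $(\Psi(y'),\Psi(y),z)$. Hence $u$ is concave in $(\Psi(y),z)$.

Fix a point with $z<y$ and write its maximizer as $z+c(y-z)$ with $c\in[0,1]$. With $c$ frozen, the $C^1$ function $(y,z)\mapsto\tilde u(z+c(y-z),z)$ touches $u$ from below at that point. A concave function touched from below by a differentiable one is differentiable there, with the same gradient (cf.\ \cite{BS79}). Thus $u$ is $C^1$ in the interior. Distinguishing $c=0$, $0<c<1$ and $c=1$, we find
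\begin{equation}\label{eq:envelope}
 w=\tilde w^+,\qquad p(y,z)=\tilde p(y\wedge\Gamma(z),z)+\tilde w(z,z)^- .
\end{equation}
These expressions extend continuously to the diagonal, and they are moderate and non-negative. They also show that $p$ is non-increasing in $y$.

Consider a line with direction $(1,1)$. On its open subset $\{\tilde w>0\}$ we have $p=\tilde p$, which is non-decreasing. If $(y_1,z_1)$ and $(y_2,z_2)$ lie in the complement and $y_1<y_2$, then
\[
 p(y_1,z_1)=p(y_2,z_1)\le p(y_2,z_2),
\]
by \eqref{eq:envelope} and concavity in $z$. By gluing, $p$ is non-decreasing along the line.

Finally fix $y$. Differentiating $\tilde u(z,z)=-F(z)$ shows that $p=f(z)$ on the open set $\{z:\tilde w(z,z)<0\}$. On its complement, $p=\tilde p(y\wedge\Gamma(z),z)$. After multiplication by $e^{-\bl z}$, both expressions are non-increasing in $z$. For the first this is \ref{A1}. For the second it follows from \eqref{eq:K1} for $\tilde u$ and the monotonicity of $\Gamma$. Gluing completes the proof of \eqref{eq:K1}.
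\end{proof}

\begin{theorem}\label{thm:cone}
For all $n$ we have $u_n\in\cK_+$ and $w_{n+1}=\tilde w_{n+1}^+$. The maximum in \eqref{eq:scheme} is attained at $y\wedge\Gamma_{n+1}(z,i)$. Moreover, $e^{-\bl y}w_n$ is non-increasing in $y$, and for all $i,j$ the function $w_n(\cdot,z,j)/f$ is non-increasing on $\{y\ge z:k^h(y,i)<0\}$.
\end{theorem}
\begin{proof}
By \ref{A1}, $u_0\in\cK_+$. By Lemma~\ref{lem:weight}, $g_h\in\cK$. If $u_n\in\cK_+$, then $\tilde u_{n+1}\in\cK$ by Lemma~\ref{lem:wait}, and $u_{n+1}\in\cK_+$ by Lemma~\ref{lem:sell}. The last claims hold because $w_n/\psi$ is non-negative and non-increasing in $y$, while $\nu\le\bl$ everywhere and $\nu\le\lambda$ on $\{k^h(\cdot,i)<0\}$.
\end{proof}

\section{Constructing a solution of the variational inequality}\label{sec:limit}

Put $u^h(T-nh,\cdot):=u_n$ and interpolate linearly in time. This defines $u^h$ for all $t\le T$, including negative $t$. Let $\omega(z):=\cosh((\bl+1)z)$. We write $O(\omega)$ for a quantity bounded by $C\omega(z)$, where $C$ is uniform for $h\le1$, bounded $\theta$ and bounded $T-t$.

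\begin{lemma}\label{lem:compact}
Every sequence $h\to0$ has a subsequence along which $u^h,w^h,p^h$ converge locally uniformly on $(-\infty,T]\times\cD\times I$. The limits $u$, $w=u_y$ and $p=-u_z$ are continuous and $O(\omega)$, and $u$ is locally Lipschitz in $t$.
\end{lemma}
\begin{proof}
On each strip $\cL\omega\le C\omega$, so $P_h\omega\le e^{Ch}\omega$. By It\^o's formula and \eqref{eq:growth},
\[
 \tilde u_1-u_0=P_hV_0-V_0=h\,O(\omega).
\]
Since $u_0$ does not depend on $y$, also $u_1-u_0=h\,O(\omega)$. The maximum in \eqref{eq:scheme-u} keeps $z$ fixed and stays in the strip. Induction therefore gives $|u_{n+1}-u_n|\le Che^{Cnh}\omega$, and hence $u_n=O(\omega)$. By \eqref{eq:K1},
\[
 p_n(y,z)\le e^{\bl}\bigl(u_n(y,z-1)-u_n(y,z)\bigr)=O(\omega),
\]
and so $\nabla p_n=O(\omega)$.

By \eqref{eq:chain} and Theorem~\ref{thm:cone}, we have $w_0=0$ and
\begin{equation}\label{eq:wrec}
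 w_{n+1}=(hG_n+P^\beta_hw_n)^+,\qquad hG_n:=fk^h+(P_h-P_h^\beta)p_n .
\end{equation}
It\^o's formula gives $fk^h=\int_0^hP_s^\beta(fk)\dd s$, and $1-a\le Ch$. So the $G_n$ are $O(\omega)$ and locally equicontinuous, uniformly in $h$. It follows that $w_n=O(\omega)$. Now let $\mathbf X,\mathbf X'$ be the uncontrolled state processes started from $x,x'\in\cD$, with the same noise and the same chain. Iterating \eqref{eq:wrec} gives
\[
 |w_n(x,i)-w_n(x',i)|\le Ch\sum_{l<n}\EE\bigl|G_{n-1-l}(\mathbf X_{lh},\xi_{lh})-G_{n-1-l}(\mathbf X'_{lh},\xi_{lh})\bigr| .
\]
Since $|\mathbf X-\mathbf X'|\le C|x-x'|$ and both processes have Gaussian tails, the $w_n$ are locally equicontinuous.

So the $u^h$ are locally equi-Lipschitz, and their spatial gradients are locally equicontinuous in space. Approximating the gradients by difference quotients shows that they are equicontinuous in time too. Apply the Arzel\`a--Ascoli theorem.
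\end{proof}

Fix such a limit and put $V:=F(y)+u$. It satisfies the terminal and boundary conditions in \eqref{eq:HJB}. It inherits \eqref{eq:K1}, the inequality $w\ge0$, and the monotonicity of $e^{-\bl y}w$ in $y$. In particular, $p$ and $w$ are non-decreasing and locally Lipschitz in $z$. Differentiating $V(t,z,z,i)=0$ gives $p=f+w$ on the diagonal. With \eqref{eq:K1} this yields
\begin{equation}\label{eq:ppos}
 p\ge e^{-\bl\theta}f(y)>0 .
\end{equation}
Since $k^h/h\to k$, Theorem~\ref{thm:cone} also gives
\begin{equation}\label{eq:wf}
 w(t,\cdot,z,j)/f\quad\text{is non-increasing on }\{y\ge z:k_i(y)<0\},\text{ for all }i,j.
\end{equation}

Until the end of Section~\ref{sec:boundary} we fix a regime $i$ and omit it from the notation. Put
\[
 H:=fk+\beta p+\sum_{j\ne i}q_{ij}w(\cdot,j),\qquad d:=\beta+\delta-q_{ii},\qquad\cA:=\partial_t+\tfrac12\hs^2\partial^2+b(y)\partial-d .
\]
The \emph{frozen process} from $(t,y,z)$ is $\mathbf X_s=(X_s,X_s-\theta)$, where $X_t=y$ and $X$ follows the uncontrolled dynamics of regime $i$.

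\begin{lemma}\label{lem:obstacle}
On $\{t<T\}$ the function $\partial w$ is continuous, and $\nabla V$ is locally Lipschitz in $(y,z)$. We have $V_t+\cL V=0$ a.e.\ on $\{w>0\}$. For each fixed $\theta$,
\begin{equation}\label{eq:obstacle}
 \cA w+H=H\one_{\{w=0\}}\le0\qquad\text{a.e.}
\end{equation}
For the frozen process, stopped when it leaves a bounded set,
\begin{equation}\label{eq:mart}
 e^{-d(s-t)}w(s,\mathbf X_s)+\int_t^se^{-d(s'-t)}(H\one_{\{w>0\}})(s',\mathbf X_{s'})\dd s',\qquad t\le s\le T,
\end{equation}
is a martingale.
\end{lemma}
\begin{proof}
For continuous moderate $\varphi$ we have $P_h\varphi-\varphi=\cL\int_0^hP_s\varphi\dd s$ in the sense of distributions, for each fixed $\theta$. The same holds for $P^\beta$ and $\cL-\beta$. Regard the left-hand sides below as step functions of time, with the index $n$ on $(T-(n+1)h,T-nh]$. Since $G_n\to fk+\beta p$ locally uniformly, we obtain the distributional limits
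\[
 \frac{\tilde u_{n+1}-u_{n+1}}h\to V_t+\cL V,\qquad\frac{\tilde w_{n+1}-w_{n+1}}h\to\cA w+H .
\]
Both left-hand sides vanish where $w_{n+1}>0$. So both limits vanish on the open set $\{w>0\}$. By \eqref{eq:wrec}, the second left-hand side lies in $[-G_n^-,0]$. Thus $\cA w+H$ is a non-positive and locally bounded function.

For fixed $\theta$, the operator $\cA$ is uniformly parabolic in one space variable. Interior estimates \cite{Kry08} give $w\in W^{1,2}_{4,\rm loc}$ on $\{t<T\}$, with bounds that are locally uniform in $\theta$. By Sobolev embedding, $\partial w$ is H\"older continuous in $(t,y)$, locally uniformly in $\theta$. As $w$ is jointly continuous, so is $\partial w$. Together with \eqref{eq:K1}, this bounds all second spatial derivatives of $V$ locally.

The derivatives of $w$ vanish a.e.\ on $\{w=0\}$, which gives \eqref{eq:obstacle}. It\^o's formula for Sobolev functions \cite[Sect.~2.10]{Kry80} gives \eqref{eq:mart} on $[t,T)$. Bounded convergence extends it to $T$.
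\end{proof}

For $t<T$ define
\[
 \Gamma(t,z):=\inf\{y\ge z:w(t,y,z)=0\},\qquad N(t,y,z):=-\int_{y\wedge\Gamma(t,z)}^yH(t,y',z)\dd y' .
\]

\begin{lemma}\label{lem:regions}
On $\{t<T\}$ we have
\[
 \{w=0\}=\{y\ge\Gamma\}\subset\{H\le0\}\subset\{k<0\}.
\]
On $\{y>\Gamma\}$ we have $H<0$ and $N>0$. The function $\Gamma$ is lower semicontinuous, and it is non-decreasing in $z$.
\end{lemma}
\begin{proof}
The equality holds because $e^{-\bl y}w$ is non-negative and non-increasing in $y$. The properties of $\Gamma$ follow because $w$ is continuous and non-decreasing in $z$. By \eqref{eq:obstacle}, $H\one_{\{w>0\}}\ge H$ a.e. If $H>0$ at a point, then \eqref{eq:mart}, stopped on leaving a small neighbourhood, shows that $w>0$ there. This is the first inclusion. The second follows from \eqref{eq:ppos}.

By \ref{A2}, \eqref{eq:K1} and \eqref{eq:wf}, we have for $t\le T$, $z\le y_1<y_2$ and $k(y_1)<0$ that
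\begin{equation}\label{eq:strict}
 \frac{H(t,y_2,z)}{f(y_2)}\le\frac{H(t,y_1,z)}{f(y_1)}-\beta p(t,y_1,z)\Bigl(\frac1{f(y_1)}-\frac1{f(y_2)}\Bigr).
\end{equation}
Taking $y_1=\Gamma(t,z)$ gives the strict inequalities.
\end{proof}

\begin{lemma}\label{lem:N}
$V_t+\cL V=-N$ holds a.e. In particular, $V$ solves \eqref{eq:HJB} a.e.
\end{lemma}
\begin{proof}
Let $M:=V_t+\cL V$. Since $V_y=f+w$, $\partial V=f+w-p$ and $(\cL-\beta)f=fk$, we have in distributions
\[
 \partial_yM=(\partial_t+\cL-\beta)(f+w)+\beta p=\cA w+H=-\partial_yN .
\]
So $M+N$ agrees a.e.\ with a function $M_0(t,z)$. On $\{\Gamma>z\}$ we have $M_0=0$ a.e., because $M=N=0$ a.e.\ on $\{y<\Gamma\}$.

If $\Gamma(t,z)=z$, then $V=F(y)-F(z)$ for all $y\ge z$. Almost everywhere on this set the derivatives of the two sides agree, and so
\[
 M=\tfrac12\hs^2\bigl(f'(y)-f'(z)\bigr)+b(y)\bigl(f(y)-f(z)\bigr)-\delta V+\sum_jq_{ij}V(\cdot,j).
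\]
This expression and $N$ both tend to $0$ as $y\downarrow z$. Hence $M_0=0$ a.e.\ on $\{\Gamma=z\}$ as well.
\end{proof}

\section{Regularity of the free boundary}\label{sec:boundary}

The next two lemmas are probabilistic versions of the directional monotonicity and non-degeneracy arguments for obstacle problems; cf.\ \cite[Chs.~3--4]{PSU12}. Let the frozen process start with $y$ in a bounded set. If $\tau\le t+1$ is a stopping time before which $|X-y|\le1$, then It\^o's formula gives
\begin{equation}\label{eq:dynkin}
 \EE\bigl[(X_\tau-y)^2+\tau-t\bigr]\le C\,\EE[\tau-t].
\end{equation}

\begin{lemma}\label{lem:direction}
Let $E$ be a compact subset of $\{(t,y,z):t\le T,\ z\le y,\ k(y)<0\}$. There are $r,\eps,\kappa\in(0,1]$ such that, for $(t,y,z)\in E$, $\eta\in(0,r]$ and $\eps'\in[0,\eps]$,
\[
 e^{\bl\eta}w(t,y,z)-w(t,y+\eta,z+\eps'\eta)\ge\kappa\eta\,\EE[\tau\wedge\zeta-t].
\]
Here $\mathbf X$ and $\mathbf X'$ are the frozen processes from the two points, driven by the same noise, and
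\[
 \tau:=\inf\{s\ge t:w(s,\mathbf X'_s)=0\}\le T,\qquad\zeta:=(t+r^2)\wedge\inf\{s\ge t:|X_s-y|=r\}.
\]
\end{lemma}
\begin{proof}
Take $r$ so small that $k<0$ on $[y-2r,y+2r]$ for all points of $E$. Let $\Lambda$ be the maximum of $\lambda$ on this interval. The positive constants $c,c',C$ below do not depend on $r,\eps,\eta$.

Write $\mathbf X=(X,Z)$ and $\mathbf X'=(X',Z')$. Then
\[
 X'_s-X_s=\eta_s:=\eta e^{-\beta(s-t)},\qquad Z'_s-Z_s=\eta_s-(1-\eps')\eta\le\eps\eta .
\]
Put $R_s:=f(X'_s)/f(X_s)$. For $s\le\tau\wedge\zeta$ we have $1+c\eta\le R_s\le e^{\Lambda\eta_s}\le R_s+o(1)\eta$, where $o(1)\to0$ uniformly as $r\to0$.

Compare $\mathbf X'$ first with $(X',Z)$, using that $p$ and $w$ are non-decreasing and Lipschitz in $z$. Then compare $(X',Z)$ with $\mathbf X$, using \eqref{eq:wf} and \eqref{eq:strict}. This gives
\begin{align}
 \Delta_s:=e^{\Lambda\eta_s}w(s,\mathbf X_s)-w(s,\mathbf X'_s)&\ge-C\eps\eta,\label{eq:Delta}\\
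 R_sH(s,\mathbf X_s)-H(s,\mathbf X'_s)&\ge(R_s-1)\beta p(s,\mathbf X_s)-C\eps\eta .\notag
\end{align}
By \eqref{eq:ppos}, we can fix $r$ such that, for all small $\eps$,
\[
 e^{\Lambda\eta_s}H(s,\mathbf X_s)-H(s,\mathbf X'_s)\ge c'\eta .
\]

Apply \eqref{eq:mart} to both processes up to $\tau\wedge\zeta$. Along $\mathbf X'$ the indicator equals one. Along $\mathbf X$ we use that $H\one_{\{w>0\}}\ge H$, that $w\ge0$, and that $e^{\Lambda\eta_s}$ decreases. We obtain
\[
 \Delta_t\ge\EE\Bigl[e^{-d(\tau\wedge\zeta-t)}\Delta_{\tau\wedge\zeta}+c'\eta\int_t^{\tau\wedge\zeta}e^{-d(s-t)}\dd s\Bigr].
\]
On $\{\tau\le\zeta\}$ we have $\Delta_\tau\ge0$. By \eqref{eq:dynkin}, the event $\{\zeta<\tau\}$ has probability at most $Cr^{-2}\EE[\tau\wedge\zeta-t]$. With \eqref{eq:Delta} we conclude that
\[
 \Delta_t\ge\eta\bigl(c'e^{-|d|}-C\eps r^{-2}\bigr)\EE[\tau\wedge\zeta-t].
\]
Choose $\eps$ small and note that $\Lambda\le\bl$.
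\end{proof}

\begin{lemma}\label{lem:nondeg}
For $K>0$ and $r,\kappa\in(0,1]$ there is $\eps>0$ with the following property. Let $(y,z)\in\cD$ with $|y|\le K$, let $t<t_1\le T\wedge(t+1)$, and put $\Sigma:=\{(y+x,z+x):|x|\le r\}$. Suppose that $H\le-\kappa$ and $w\le\eps$ on $[t,t_1]\times\Sigma$, and that $w\le\eps(t_1-t)$ on $\{t_1\}\times\Sigma$. Then $w(t,y,z)=0$.
\end{lemma}
\begin{proof}
Let $\tau$ be the first time $s$ at which $w(s,\mathbf X_s)=0$, or $|X_s-y|=r$, or $s=t_1$. In each case $w(\tau,\mathbf X_\tau)\le\eps r^{-2}((X_\tau-y)^2+\tau-t)$. By \eqref{eq:mart} and \eqref{eq:dynkin},
\[
 w(t,y,z)\le\bigl(C\eps r^{-2}-\kappa e^{-|d|}\bigr)\EE[\tau-t].
\]
This is non-positive for small $\eps$.
\end{proof}

\begin{proposition}\label{prop:boundary}
Extend $\Gamma$ to $t=T$ by \eqref{eq:terminal}. Then $\Gamma$ is continuous on $[0,T]\times\RR$ and has the properties in Theorem~\ref{thm:main}\textup{(b)}.
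\end{proposition}
\begin{proof}
\emph{Lipschitz bound.} The set $\{H\le0,\ 0\le t\le T,\ -K\le z\le y\le K\}$ is a compact subset of $\{k<0\}$. It contains $(t,\Gamma(t,z),z)$ whenever $0\le t<T$, $z\ge-K$ and $\Gamma(t,z)\le K$. At such points Lemma~\ref{lem:direction} gives $\Gamma(t,z+\eps\eta)\le\Gamma(t,z)+\eta$ for $\eta\le r$. Since $\Gamma$ is non-decreasing in $z$, it follows that $\Gamma\wedge K$ is $1/\eps$-Lipschitz on $[-K,K]$ for $t<T$. It remains to prove continuity in $t\in[0,T]$ for fixed $z$.

\emph{A one-sided modulus.} We claim that for $K,\eta>0$ there is $\Delta>0$ such that
\begin{equation}\label{eq:onesided}
 \Gamma(t,z)\le\Gamma(t_1,z)+\eta\qquad\text{if }0\le t<t_1<T,\quad t_1-t\le\Delta,\quad\Gamma(t_1,z)\le K .
\end{equation}
Let $y:=\Gamma(t_1,z)+\eta$. By the Lipschitz bound there is $r$, independent of $t_1$, such that all $(y',z')$ in the segment $\Sigma$ around $(y,z)$ satisfy $y'\ge\Gamma(t_1,z')+\eta/2$. On $\{t_1\}\times\Sigma$ we then have $w=0$. By \eqref{eq:strict} and \eqref{eq:ppos}, we also have $H\le-2\kappa$ there, with $\kappa>0$ independent of $t_1$. As $w$ and $H$ are uniformly continuous on compact sets, Lemma~\ref{lem:nondeg} applies for small $t_1-t$. This proves \eqref{eq:onesided}. Together with lower semicontinuity, it gives left-continuity on $(0,T)$.

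\emph{Right-continuity.} Suppose that it fails at $t_0<T$. Then $y_0:=\Gamma(t_0,z)$ is finite, and $\Gamma(t_n,z)>y_0+2\eta$ for some $\eta>0$ and some $t_n\downarrow t_0$. By \eqref{eq:onesided}, $\Gamma(t_1,z)>y_0+\eta$ for all $t_1$ in an interval $(t_0,t_0+\Delta]$. By the Lipschitz bound, $w>0$ on $(t_0,t_0+\Delta]\times O$ for a relatively open $O\subset\cD$ that contains $(y_0,z)$.

Apply Lemma~\ref{lem:direction} at $(t,y_0,z)$, with $\eps'=0$ and a fixed small increment $\eta'$ such that $(y_0+\eta',z)\in O$. The time $\tau$ cannot occur before $\mathbf X'$ leaves $O$ or time $t_0+\Delta$ is reached. So the right-hand side stays bounded away from zero as $t\downarrow t_0$. The left-hand side tends to zero, because $w(t_0,y_0,z)=w(t_0,y_0+\eta',z)=0$. This is a contradiction.

\emph{The deadline.} We have $w(T,\cdot)=0$ and $H(T,y,z)=f(y)k(y)+\beta f(z)$. If $z\le y<\Gamma(T,z)$, then $H(t,y,z)>0$ for $t$ near $T$, and hence $\Gamma(t,z)>y$. If $y>\Gamma(T,z)$, then $H(T,y,z)<0$ by \eqref{eq:strict}. Lemma~\ref{lem:nondeg} with $t_1=T$ then gives $\Gamma(t,z)\le y$ for $t$ near $T$.
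\end{proof}

\begin{lemma}\label{lem:discrete}
Along the chosen subsequence, let $t_h:=T-nh\to t\in[0,T)$ and $z_h\to z$. Then $\Gamma_n(z_h)\to\Gamma(t,z)$.
\end{lemma}
\begin{proof}
If $\Gamma_n(z_h)$ is finite, it is the first zero of $w_n(\cdot,z_h)$. So $\liminf\Gamma_n(z_h)\ge\Gamma(t,z)$.

Let $y>\Gamma(t,z)$. By continuity, $w=0$ and $H\le-\kappa<0$ near $(t,y,z)$. (Proposition~\ref{prop:boundary} also covers negative times, by shifting $T$.) Take $r$ small and put $\chi(s,x):=\eps((x-y)^2+s-t_h)$. We claim that, for small $\eps$ and then small $h$,
\[
 w^h(s,x,x-y+z_h)\le\chi(s,x)\qquad\text{for grid times }s\in[t_h,t_h+r]\text{ and }|x-y|\le2r .
\]
If $s\ge t_h+r/2$ or $|x-y|\ge r$, this holds because $w^h\to0$ uniformly. At the other points we use backward induction in \eqref{eq:wrec}. The event that the chain jumps contributes $h\sum_{j\ne i}q_{ij}w(\cdot,j)+o(h)$ to $P_h^\beta w^h$. The event that it does not jump and $|X_h-x|>r$ contributes $o(h)$. The remaining event contributes at most $\chi+C\eps h$, by the induction hypothesis. All error terms are uniform, so
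\[
 w^h\le\bigl(\chi+h(H+C\eps+o(1))\bigr)^+\le\chi .
\]
At $(s,x)=(t_h,y)$ the claim gives $\Gamma_n(z_h)\le y$.
\end{proof}

\section{Verification and proofs of the theorems}\label{sec:verify}

\subsection{The loss of an arbitrary strategy}

\begin{proposition}\label{prop:loss}
For every initial state $(y,z,i)$ and every strategy $A$,
\begin{equation}\label{eq:loss}
 V(0,y,z,i)-J(A)=\EE\int D_tw(t,Y_t,Z_t,\xi_t)\circ\mathrm dA_t+\EE\int_0^TD_tN(t,Y_t,Z_t,\xi_t)\dd t .
\end{equation}
\end{proposition}

The first term is the cost of selling too early, and the second is the cost of waiting too long.

\begin{proof}
Let $V^\eps$ be the average of $V(t-\eps e_0,y+\eps e_1,z-\eps e_2,i)$ against a smooth probability density with compact support in $(0,1)^3$. It is smooth near $[0,T]\times\cD$ and has moderate derivatives. By Lemma~\ref{lem:N}, $V^\eps_t+\cL V^\eps$ is the corresponding average of $-N$, plus a commutator with $b(y)$ of size $\eps\,O(\omega)$. The function $N$ is $O(\omega)$, and it is continuous by Proposition~\ref{prop:boundary}. Hence $V^\eps$, $V^\eps_y$ and $V^\eps_t+\cL V^\eps$ converge pointwise to $V$, $f+w$ and $-N$, with a uniform bound $O(\omega)$.

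We have $X-\theta\le Y\le X$ for the uncontrolled process $X$. So $\sup_{t\le T}|Z_t|$ has all exponential moments, and the local martingales in It\^o's formula are martingales. If $A$ and $\xi$ jump together, we account first for the change of regime and then for the sale. This gives
\[
 \EE\bigl[D_TV^\eps(T,Y_T,Z_T,\xi_T)\bigr]=V^\eps(0,y,z,i)+\EE\int_0^TD_t(V^\eps_t+\cL V^\eps)\dd t-\EE\int D_tV^\eps_y\circ\mathrm dA_t .
\]
Let $\eps\to0$ and use dominated convergence. The left-hand side tends to zero, because $Y_T=Z_T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{The reflection problem.} Fix a path of $(B,\xi)$. For a measurable $\Theta$ with values in $[0,\theta]$, the linear equation in \eqref{eq:reflect} has a unique solution $Z$. It stays in a compact set that does not depend on $\Theta$. Two inputs satisfy $|Z_t-Z'_t|\le\bar\beta\int_0^t|\Theta_s-\Theta'_s|\dd s$, where $\bar\beta=\max_i\beta_i$. On that compact set, $z\mapsto\theta\wedge(\Gamma(s,z,\xi_s)-z)$ is Lipschitz uniformly in $s$, by Proposition~\ref{prop:boundary}. So Picard iteration converges uniformly to an adapted solution, and Gronwall's lemma gives uniqueness. As $\Gamma$ and $Z$ are continuous, $\Theta$ is c\`adl\`ag and jumps in $(0,T)$ only when $\xi$ does.

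\emph{Optimality.} Under $A^*$ we have $Y_t\le\Gamma(t,Z_t,\xi_t)$ for $t<T$. So the second term in \eqref{eq:loss} vanishes. For the first term we use \eqref{eq:levels}. Let $\ell\in(0,\theta)$ and $s=s(\ell)$. If $s<T$, then \eqref{eq:reflect} and right-continuity give $\Gamma(s,Z_s,\xi_s)\le Z_s+\ell$, so the integrand is zero. If $s=T$, it is zero because $w(T,\cdot)=0$. Since $w,N\ge0$, we get $J(A)\le V(0,y,z,i)=J(A^*)$ for all $A$.

\emph{Uniqueness.} Let $A$ be optimal, with state $(Y,Z)$ and inventory $\Theta$. Both integrals in \eqref{eq:loss} vanish a.s. By Lemma~\ref{lem:regions}, $Y_t\le\Gamma(t,Z_t,\xi_t)$ for a.e.\ $t$. By right-continuity this holds for all $t<T$. As $\Theta$ is non-increasing,
\[
 \Theta_t\le\hat\Theta_t:=\theta\wedge\inf_{s\le t}\bigl(\Gamma(s,Z_s,\xi_s)-Z_s\bigr).
\]
Suppose that $\Theta_t<\hat\Theta_t$ for some $t<T$. For each $\ell\in(\Theta_t,\hat\Theta_t)$ we then have $s:=s(\ell)\le t$ and $Z_s+\ell<\Gamma(s,Z_s,\xi_s)$. So $w>0$ at these points, and by \eqref{eq:levels} the first integral in \eqref{eq:loss} is positive. This can happen only on a null set. Hence $(\Theta,Z)$ solves \eqref{eq:reflect}, and $A=A^*$.

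This proves (a), and (b) is Proposition~\ref{prop:boundary}. The horizon was arbitrary and $V$ depends on time only through $T-t$, so $V=v$. Part (c) now follows from \eqref{eq:K1} and Lemmas~\ref{lem:compact}--\ref{lem:N}. In particular, the limit in Lemma~\ref{lem:compact} does not depend on the subsequence. With Lemma~\ref{lem:discrete} this gives (d). \qed

\subsection{Exponential impact and long horizons}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Put $m_n:=\partial_yV_n=f+w_n$ and $\eps_n:=e^{-\bar\beta nh}$. By induction in \eqref{eq:scheme}, $V_n$ is non-decreasing in $y$ for fixed $\theta$. This means $m_n\ge p_n$. Also $\partial_zm_n\ge0$ by \eqref{eq:K1}. We claim that $(\partial+\eps_n\partial_z)m_n\le\lambda m_n$ in distributions.

The function $m_0=f$ satisfies this with equality, for any value of $\eps_0$. Next, $m_{n+1}=f\vee\tilde m$ with $\tilde m:=\EE[D_h(am_n+(1-a)p_n)]$. Since $\eps_{n+1}\le a\eps_n\le1$, the induction hypothesis and \eqref{eq:K1} give
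\begin{align*}
 (\partial+\eps_{n+1}\partial_z)\tilde m&=\EE\bigl[D_h(a\partial+\eps_{n+1}\partial_z)(am_n+(1-a)p_n)\bigr]\\
 &\le\lambda\EE\bigl[D_h\bigl(a^2m_n+(1-a)(a+1)p_n\bigr)\bigr]\le\lambda\tilde m .
\end{align*}
The last step uses $p_n\le m_n$. The inequality says that $\tilde m/f$ is non-increasing in a fixed direction, so it is preserved by the maximum with $f$. This proves the claim.

Pass to the limit and use the coordinates $(y,\theta)$ on $\{\theta\ge0\}$. At time $t$, the set $\{w=0\}$ is invariant under shifts in the direction $(1,-e^{-\bar\beta(T-t)})$. It is also invariant in the direction $(0,1)$, and hence in the direction $(1,0)$. It therefore equals $\{y\ge\by(t,\theta,i)\}$, where $\by$ has the stated monotonicity and, if finite, the stated Lipschitz constant. By Lemma~\ref{lem:regions}, $\by>-\infty$, since $k_i>0$ near $-\infty$.

To see that $\by<\infty$, take a smooth $\chi:\RR\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put
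\[
 \varphi(t,y):=f(y)+C_1e^{C_1(T-t)}\chi(y-K).
\]
The function $\cL f=(k+\beta)f$ is bounded above, and it is at most $-cye^{\lambda y}$ for large $y$. The last summand of $\varphi$ contributes $O(K)$ to $\varphi_t+\cL\varphi$ on $[K,K+1]$. So $\varphi_t+\cL\varphi\le0$ on $[0,T]\times\RR$ if first $C_1$ and then $K$ are large. By \eqref{eq:levels}, $Y\le X$ and optional sampling, $v(t,y,y-\theta,i)\le\theta\varphi(t,y)$. Letting $\theta\downarrow0$ gives $f+w=p\le\varphi$ on the diagonal. Hence $\by\le K+1$.

The function $\by$ is lower semicontinuous, because $\{w=0\}$ is closed. For $\eta>0$, the point $(\by(t,\theta,i)+\eta,\theta+\eta)$ lies in $\{y>\Gamma\}$ at time $t$, and hence at nearby times. With the Lipschitz bound, this gives upper semicontinuity. The Lipschitz bound also shows that $\theta>0$ and $y>\by$ imply $y>\Gamma$. Thus $Y\le\by$ while $\Theta>0$. Since sales occur only on $\{w=0\}$, the continuous part of $A^*$ is carried by $\{Y=\by\}$.

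Finally, fix $t\in(0,T)$ and $i$. Consider the event that $\xi=i$ near $t$, that $\Theta$ is differentiable at $t$, and that $Y_t=\by(t,\Theta_t,i)$. On this event, as $\eta\downarrow0$,
\[
 \hs_i(B_t-B_{t-\eta})=\by(t,\Theta_{t-\eta},i)-Y_{t-\eta}+O(\eta).
\]
The probability that the left-hand side lies within $\eta^{3/4}$ of a given $\cF_{t-\eta}$-measurable variable is $O(\eta^{1/4})$. By Fatou's lemma, the event is null. Since $\Theta$ is differentiable a.e., Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We use the following facts from \cite[Thm.~3.1 and Sect.~6]{BBF18a}, written in our coordinates. The boundary $\by_\infty$ is continuous and decreasing, so $\Gamma_\infty$ is finite and continuous. The infinite-horizon value function $v^\infty$, normalized by $\bar S_0$, is $C^1$. On $\{z<y\}$, the function $w^\infty:=v^\infty_y-f$ is positive for $y<\Gamma_\infty(z)$ and zero otherwise.

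We keep $T$ fixed and let $t\to-\infty$. With one regime $A^*$ is predictable, so it is admissible in \cite{BBF18a}, and $v\le v^\infty$. Conversely, every strategy admitted there can be cut off at the deadline by a final block. By monotone convergence, $v(t,\cdot)\to v^\infty$ pointwise.

The functions $p$ and $e^{-\bl y}w$ are monotone in each of $y$ and $z$. Comparison with difference quotients therefore gives $p\to p^\infty:=-v^\infty_z$ and $w\to w^\infty$, locally uniformly on $\{z<y\}$. Thus $H\to H^\infty:=fk+\beta p^\infty$ in the same sense, and $\liminf\Gamma(t,z)\ge\Gamma_\infty(z)$.

On $\{y>\Gamma_\infty\}$ we have $H^\infty\le0$. Otherwise \eqref{eq:mart} would keep $w(t,y,z)$ bounded away from zero. As $H^\infty/f$ is strictly decreasing in $y$, in fact $H^\infty<0$ there. Lemma~\ref{lem:nondeg} with $t_1=t+1$ now gives $\Gamma(t,z)\le y$ for each $y>\Gamma_\infty(z)$, once $t$ is sufficiently negative. So $\Gamma(t,\cdot)\to\Gamma_\infty$ pointwise. The functions are monotone and the limit is continuous, so the convergence is locally uniform.
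\end{proof}

\end{document}
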